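\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
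\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Twisted Differential Forms and Bott Vanishing for Hypertoric Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Brown's vanishing theorem and weighted lattice-point formula for the compact cuts of a hypertoric variety from the pre-quantum line bundle to twisted differential forms of every degree.
When the hyperplane arrangement is simple, we determine all the twisted Dolbeault groups at every integral cut level, regular or critical, and we prove that every cut satisfies Bott vanishing for all ample divisors.
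For an arbitrary arrangement in $\RR^n$, vanishing can fail only in a window of levels above the slack value of a non-simple vertex.
If $N_v$ distinct hyperplanes pass through the vertex, then the window has length at most $N_v-2$, and vanishing does fail at its first $N_v-n$ levels when the vertex is a lattice point.
Both bounds are attained, by two arrangements with the same matroid, so no criterion in terms of the matroid and the slack values can be exact.
The proofs compute coherent cohomology by a constructible sheaf on the moment polyptych.
\end{abstract}

\maketitle

\section{Introduction}

The quantisation of a polarised projective variety $(Y,\mcL)$ is the case $p=0$ of the family of twisted Dolbeault groups $H^q(Y;\Omega^p\otimes\mcL)$.
On a toric variety the whole family is known: the groups vanish for $q>0$, and the remaining ones count lattice points of the moment polytope, with weights that depend on the faces containing them \cite{Dan78,BTLM97}.
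A variety on which this vanishing holds for every ample line bundle is said to satisfy \textbf{Bott vanishing}.
The property is restrictive, and fails already for the three-dimensional quadric; non-toric examples have been found by Totaro \cite{Tot20} and Torres \cite{Tor20}.
In this paper, we compute the twisted Dolbeault groups of the compact cuts of hypertoric varieties.

Our starting point is the work of Brown \cite{Bro26a}.
Let $M$ be the hypertoric variety of dimension $2n$ attached to an integral arrangement $\mcA$ of hyperplanes $H_i=\{\ell_i=0\}$ in $\RR^n$, let $\mcL$ be its pre-quantum sheaf, and let $\mcS=\sum_i\max\{0,-\ell_i\}$ be the slack function.
Cutting $M$ by the fibre-rotation circle at a level $d$, in the sense of \cite{Ler95,EG98}, gives a polarised projective variety $(Y,\mcL_d)$ with a cut divisor $D$.
Suppose that $\mcA$ is simple with a non-empty bounded base region, and that $d$ lies above all critical values.
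Brown proves that $\mcL_d$ has no higher cohomology, that $H^0(Y;\mcL_d)$ is the sum $F_dH^0(M;\mcL)$ of the circle-weight spaces of weight at most $d$, and that a residual weight $x$ with $\mcS(x)\leq d$ has multiplicity $\binom{d-\mcS(x)+n}{n}$ \cite[Theorem~7.3, Corollary~7.9, and Theorem~7.12]{Bro26a}.
In \cite{Bro26b} he extends these statements to every positive regular level, using the quantisation theorem of Teleman and Halpern-Leistner \cite{Tel00,HL15}.
These results concern $p=0$.

For a simple arrangement we obtain the complete answer.
Theorem~\ref{thm:vanishing} gives
\[
	H^q(Y;\Omega_Y^p(\mcL_d))=0\qquad\text{for all }p\geq0\text{ and }q>0
\]
at every integral level $d>\min\mcS$, including the critical ones.
Here forms are reflexive forms, which agree with orbifold forms at regular levels.
If the weight $x$ lies on $f$ hyperplanes and $k=d-\mcS(x)>0$, then Theorem~\ref{thm:multiplicity} gives
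\begin{equation}\label{eqn:intro}
	\sum_p\dim H^0(Y;\Omega_Y^p(\mcL_d))_x\,s^p
	=[t^k]\,\frac{(1+2st+s^2t)^f\,(1+s)^{n-f-1}\,(1+st)^{n-f+1}}{(1-t)^{n+1}},
\end{equation}
and it also treats the boundary weights $k=0$.
Brown's binomial coefficient is the value at $s=0$.
His filtration theorem extends as well: at regular levels, $\Omega_Y^p(\log D)(\mcL_d)$ has no higher cohomology and its space of sections is $F_dH^0(M;\Omega_M^p(\mcL))$.
Theorem~\ref{thm:bott} then shows that $Y$ satisfies Bott vanishing for every ample Weil divisor.
For example, this applies to the non-toric manifolds $\PP(\Omega^1_{\PP^n}\oplus\mcO)$ with $n\geq2$.

It is natural to ask whether simplicity can be dropped.
Call $d$ a \textbf{Bott level} if no $\Omega_Y^p(\mcL_d)$ has higher cohomology, and let $N_v$ be the number of distinct hyperplanes through a vertex $v$.
For an arbitrary arrangement, Theorems~\ref{thm:vanishing} and~\ref{thm:failure} show that:
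\begin{enumerate}[(i)]
	\item $d$ is a Bott level unless some vertex with $N_v>n$ satisfies $0<d-\mcS(v)\leq N_v-2$;
	\item $d$ is not a Bott level if some lattice vertex satisfies $0<d-\mcS(v)\leq N_v-n$.
\end{enumerate}
Thus, when all vertices are lattice points, every level is a Bott level if and only if the distinct hyperplanes form a simple arrangement.
When the non-simple points are isolated, Corollary~\ref{cor:criteria} lists the Bott levels exactly.
In general, the gap between (i) and (ii) cannot be closed combinatorially: Theorem~\ref{thm:ziegler} shows that Ziegler's two arrangements of nine planes, which have the same matroid, have Bott levels $d\geq7$ and $d\geq8$ respectively.

The proofs use affine charts $U_y\subseteq M$ indexed by the points $y\in\RR^n$.
The key observation is that the twisted forms of weight $x$ on $U_y$ do not change when $y$ moves slightly towards $x$.
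Their cohomology can therefore be computed on Brown's moment polyptych, one ray from $x$ at a time.
Constructible sheaves on a polytope are used to compute the cohomology of toric sheaves by Altmann, Hochenegger, and Witt \cite{AHW24}, and forms are descended through a quotient by a contraction complex in \cite{Tel00,Tor20}.
At non-simple points, the local module contains the logarithmic forms and derivations of the arrangement.
We bound its regularity by the approximation method of Derksen and Sidman \cite{DS04}; for the logarithmic summands, the bound is due to Bath \cite[Theorem~2.29]{Bat22}.
The proof of (ii) uses localisation by a vector field, as in \cite{CL73}, and a complex of the type introduced in \cite{ST87}.

\subsection*{Organisation}
Section~\ref{sec:setup} constructs the charts on $M$ and on its cuts.
Section~\ref{sec:forms} computes the twisted forms on these charts, and Section~\ref{sec:cohomology} assembles them into the vanishing theorem.
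Section~\ref{sec:quantisation} derives the multiplicities and Bott vanishing for all ample divisors.
Section~\ref{sec:failure} proves the converse statements, and Section~\ref{sec:conclusion} records what remains open.

\section{Hypertoric Varieties and Their Cuts}
\label{sec:setup}

This section describes $M$ and its cuts by their coordinate rings, so that no genericity assumption is needed.
All sheaves and sections on varieties are algebraic.

\subsection{Arrangements and Coordinate Rings}

Let $T=(\CC^*)^n$ with $n\geq1$, and regard its weight lattice as $\ZZ^n\subset\RR^n\subset V:=\CC^n$.
Fix primitive vectors $u_1,\ldots,u_N$ generating the dual lattice, and integers $\lambda_1,\ldots,\lambda_N$.
Put
\[
	\ell_i(y):=\langle y,u_i\rangle+\lambda_i,\qquad H_i:=\{\ell_i=0\}\subset\RR^n,\qquad \mcS(y):=\sum\nolimits_i\max\{0,-\ell_i(y)\}.
\]
We assume that the $u_i$ positively span, or equivalently that the convex function $\mcS$ is proper.
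This holds whenever the base region $\{\ell_i\geq0\text{ for all }i\}$ is non-empty and bounded.
The hyperplanes may coincide.
The arrangement $\mcA$ is \textbf{simple} if, for every $y$, the vectors $u_i$ with $\ell_i(y)=0$ are linearly independent.

A \textbf{face} is a maximal set on which each $\ell_i$ has constant sign, a \textbf{vertex} is a face of dimension zero, and a \textbf{region} is the closure of a face of dimension $n$.
On the closure of any face, $\mcS$ is affine and attains its minimum at a vertex.
For a region $\Delta$, let $\mcS_\Delta$ be the affine function equal to $\mcS$ on $\Delta$, and let $u_\Delta$ be its linear part.

Let $B:=\CC[V]$, with irrelevant ideal $\mfm$, and let $h_i\in B$ be the linear form defined by $u_i$.
The zero fibre of the complex moment map is
\[
	\mcN=\Spec B[z_1,\ldots,z_N,w_1,\ldots,w_N]/(z_iw_i-h_i).
\]
Its coordinate ring is free over $B$ on the monomials $z^{a^+}w^{a^-}$, where $a\in\ZZ^N$ and $a_i^\pm=\max\{0,\pm a_i\}$.
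It is a normal domain, being the intersection of the Laurent polynomial rings $B[e_1^{\pm1},\ldots,e_N^{\pm1}]$ over all choices $e_i\in\{z_i,w_i^{-1}\}$.
For $x\in\ZZ^n$ and $m\geq0$, let $p_{x,m}$ be the monomial with $a_i=\langle x,u_i\rangle+m\lambda_i$.
The \textbf{hypertoric variety} is the normal GIT quotient
\[
	M:=\Proj\bigoplus\nolimits_{m\geq0}R_m,\qquad R_m:=\bigoplus\nolimits_{x\in\ZZ^n}B\,p_{x,m},
\]
of $\mcN$ by the kernel $K$ of $(\CC^*)^N\to T$.
It carries the sheaf $\mcL:=\mcO(1)$ and a morphism $\mu:M\to V$.
When $\mcA$ is simple, $M$ has finite quotient singularities \cite[Proposition~6.2]{HS02}.

The word \textbf{weight} will refer to $T$, so that $Bp_{x,m}$ has weight $x$.
The word \textbf{degree} will refer to fibre rotation, so that $\deg z_i=0$ and $\deg w_i=\deg h_i=1$.
In particular, $\deg p_{x,m}=m\mcS(x/m)$ for $m>0$.

\subsection{Affine Charts}

To a point $[z,w]\in M$, attach the closed convex polyhedron
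\[
	P[z,w]:=\{y\in\RR^n\mid \ell_i(y)\leq0\text{ if }z_i=0,\text{ and }\ell_i(y)\geq0\text{ if }w_i=0\}.
\]
It is a union of faces, and it contains $x/m$ exactly when $p_{x,m}(z,w)\neq0$.
Hence it is non-empty and does not depend on the representative $(z,w)$.
Set
\[
	U_y:=\{[z,w]\in M\mid y\in P[z,w]\}.
\]
This is the affine open set $\{p_{x,m}\neq0\}$, for any $x/m$ in the face of $y$, and $U_{y'}\subseteq U_y$ for $y'$ near $y$.

For $y$ interior to a region $\Delta$, write $U_\Delta:=U_y$, and put $e_i=z_i$ or $e_i=w_i^{-1}$ according as $\ell_i(y)$ is positive or negative.
Then $U_\Delta\cong T\times V$.
The characters of the first factor, and a generator of $\mcL$ of any given weight $x$, are
\[
	t_\Delta^\xi:=\prod\nolimits_ie_i^{\langle\xi,u_i\rangle}\quad(\xi\in\ZZ^n),\qquad
	\epsilon_\Delta^x:=\prod\nolimits_ie_i^{\ell_i(x)}.
\]
Their degrees are $\langle\xi,u_\Delta\rangle$ and $\mcS_\Delta(x)$.

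\begin{lemma}\label{lem:codim}
The fibres of $\mu$ have dimension at most $n$.
For every $y$, the complement of $\bigcup_{\Delta\ni y}U_\Delta$ in $U_y$ has codimension at least two.
\end{lemma}

\begin{proof}
On each chart, the weight spaces of the coordinate ring of a fibre have dimension at most one, which gives the first assertion.
If $P[z,w]$ contains $y$ and has dimension $n$, then it contains a region through $y$.
If it has smaller dimension, then one of its defining inequalities is an equality on it, so $P[z,w]\subseteq H_j$ for some $j$ with $h_j=0$ at the point.
The locus where this occurs lies over a hyperplane of $V$.
Its fibres have dimension at most $n-1$, because all functions whose weights are not parallel to $H_j$ vanish on it.
\end{proof}

We write $\mcF^p=\Omega_M^p(\mcL)$ for the direct image of $\Omega^p\otimes\mcL$ from the smooth open set $\bigcup_\Delta U_\Delta$.
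By Lemma~\ref{lem:codim}, it is a coherent reflexive sheaf.

\subsection{Cut Spaces}

A \textbf{level} is an integer $d>\min\mcS$.
It is \textbf{regular} if it differs from $\mcS(v)$ for every vertex $v$.
Put $C:=\{\mcS\leq d\}$ and $C^\circ:=\{\mcS<d\}$, and call a region \textbf{inner} if it meets $C^\circ$.
The intersections of the faces with $C^\circ$ and with $\partial C$ are the open cells of a polytopal subdivision of $C$, which is the \textbf{moment polyptych} of \cite{Bro26a}.

Adjoin a coordinate $\zeta$ of weight zero and degree one.
The \textbf{cut} at level $d$ is the normal projective variety
\[
	Y:=\Proj\bigoplus\nolimits_{m\geq0}(R_m[\zeta])_{md}.
\]
The \textbf{cut divisor} $D$ is defined by the prime ideal of multiples of $\zeta$, and setting $\zeta=1$ identifies $Y\setminus D$ with $\bigcup_{y\in C^\circ}U_y$.

Let $X_0:=\mu^{-1}(0)\times\{0\}$, which has codimension at least $n+1\geq2$ in $M\times\CC$.
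Put $U_y^*:=(U_y\times\CC)\setminus X_0$, and define
\begin{equation}\label{eqn:cover}
	W_y:=\begin{cases}U_y^*,&y\in C^\circ,\\ U_y\times\CC,&y\in\partial C,\end{cases}
	\qquad W:=\bigcup\nolimits_{y\in C}W_y.
\end{equation}
The ring of the cut is spanned by the products $p_{x,m}g$, with $g\in B[\zeta]$ of degree $m(d-\mcS(x/m))$.
Hence $W$ is the semistable locus, and there is an affine quotient map $\pi:W\to Y$.

The union $W^\circ$ of the sets $U_\Delta^*$ over the inner regions is the preimage of an open set $Y^\circ\subseteq Y$.
Since $U_\Delta^*\cong T\times(\CC^{n+1}\setminus0)$, the map $W^\circ\to Y^\circ$ is a principal $\CC^*$-bundle over a smooth variety.
The complement of $Y^\circ$ has codimension at least two.
Indeed, over a chart $\{p_{x,m}g\neq0\}$ with $\deg g>0$ all $\CC^*$-orbits are curves, so Lemma~\ref{lem:codim} applies.
The complement of these charts has a homogeneous coordinate ring spanned by the $p_{x,m}$ with $x/m\in\partial C$, and so has dimension at most $n-1$.

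The sections of $\mcL$ of degree $d$ on $W^\circ$ form a line bundle $\mcL_d$ on $Y^\circ$.
We write $\Omega_Y^p(\mcL_d)$ and $\Omega_Y^p(\log D)(\mcL_d)$ for the direct images from $Y^\circ$ of the corresponding vector bundles.
If $\mcA$ is simple and $d$ is regular, then $Y$ is the coarse space of the orbifold $M_\nu^{\leq d}$ of \cite[\S7.1]{Bro26a}.
Its orbifold structure is trivial over $Y^\circ$, so these sheaves compute the cohomology of the corresponding orbibundles.

\section{Twisted Forms and Hyperplane Arrangements}
\label{sec:forms}

We now attach a graded module to a central arrangement and bound its local cohomology.
We then show that these modules are the weight spaces of $\mcF^\bullet$ on the charts, and descend them to the cut.

\subsection{The Local Module}

The $T$-invariant forms on $T\times V$ make up the algebra
\[
	\Lambda=\bigoplus\nolimits_{i,j}\Lambda^{i,j},\qquad \Lambda^{i,j}:=B\otimes\textstyle\bigwedge^iV\otimes\bigwedge^jV^*.
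\]
Here $\xi\in V$ stands for $\theta_\xi=\dd\log t^\xi$, of degree zero, and $h\in V^*$ stands for $\dd h$, of degree one.
A linear form $h$ is also an element of the Lie algebra of $T$, so it defines a contraction $\iota_h$, with $\iota_h\theta_\xi=h(\xi)$ and $\iota_h\dd h'=0$.
The operators $\partial_h:=\dd h\wedge\iota_h$ are commuting $B$-linear derivations of square zero.

\begin{definition}
For a finite set $\mcB$ of pairwise non-proportional non-zero linear forms on $V$, put
\[
	J(\mcB):=\{\alpha\in\Lambda\mid\partial_h\alpha\in h\Lambda\text{ for every }h\in\mcB\}.
\]
This is a direct sum of submodules $J^{i,j}\subseteq\Lambda^{i,j}$, and $J^p$ denotes the sum of those with $i+j=p$.
A \textbf{localisation} of $\mcB$ is the subset of forms vanishing at a given point of $V$.
Let $a(\mcB)$ be the largest degree in which $H^q_\mfm(J(\mcB'))$ is non-zero, over all $q$ and all localisations $\mcB'$ of $\mcB$.
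\end{definition}

If $\mcB$ is a product of two arrangements, then $J(\mcB)$ is the tensor product of their modules.
When $n=1$, the module is free, with basis
\begin{equation}\label{eqn:rank-one}
	1,\ \theta,\ \dd h,\ \dd h\wedge\theta\quad\text{if }\mcB=\varnothing,\qquad
	1,\ h\theta,\ \dd h,\ \dd h\wedge\theta\quad\text{if }\mcB=\{h\}.
\end{equation}
Let $\Der(\mcB)$ be the module of polynomial vector fields tangent to the hyperplanes of $\mcB$, graded by the degree of their coefficients.
Directly from the definition,
\begin{equation}\label{eqn:summands}
	J^{n,0}\cong B(-|\mcB|),\qquad J^{n,n-1}\cong\Der(\mcB)(1-n),
\end{equation}
where the second isomorphism is contraction of a vector field with the volume form of $V$.

For a finitely generated graded $B$-module $P$, write $\reg P:=\max\{q+j\mid H^q_\mfm(P)_j\neq0\}$.
The next lemma is a case of the approximation method of \cite{DS04}; we include its short proof.

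\begin{lemma}\label{lem:approx}
Let $P$ be generated in degrees at most $r$.
Suppose that, for each $h$ in a spanning set of linear forms, there is a graded submodule $P_h$ with $hP_h=0$ and $\reg(P/P_h)\leq r-1$.
Then $\reg P\leq r$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear.
For any finitely generated graded module $P'$ and a general linear form $l$, one has $\reg P'=\max\{\reg P'/lP',\reg H^0_\mfm(P')\}$ \cite[\S20.5]{Eis95}.
Hence $P/lP$ satisfies the hypotheses over $B/l$, and $\reg P/lP\leq r$.
Let $f\in H^0_\mfm(P)$ have degree greater than $r$.
Its image in $P/lP$ vanishes, so $f=lg$, and $g\in H^0_\mfm(P)$ because $l$ is a non-zero-divisor on $P/H^0_\mfm(P)$.
As $\deg g\geq r$, the image of $g$ in each $P/P_h$ vanishes.
Therefore every linear form annihilates $g$, and $f=0$.
\end{proof}

\begin{proposition}\label{prop:regularity}
If $\mcB$ spans $V^*$, then $\reg J^p(\mcB)\leq|\mcB|-n+\min\{p,n\}$.
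For any $\mcB$, we have $a(\mcB)=0$ if $\mcB$ is linearly independent, and $0\leq a(\mcB)\leq|\mcB|-2$ otherwise.
\end{proposition}

\begin{proof}
Let $r$ be the asserted regularity bound.
The summands $\Lambda^{i,j}$ with $i=0$ or $j=n$ lie in $J$, and the other summands of $\Lambda^p$ are generated in degrees at most $\min\{p,n\}-1$.
Thus $P:=\Lambda^p/J^p$ is generated in degrees at most $r-1$, and the assertion is equivalent to $\reg P\leq r-1$.

We use induction on $|\mcB|$, starting from $n=0$.
If some $\mcB\setminus h$ fails to span, then $\mcB$ is a product with a factor $\{h\}$, and the bound follows from \eqref{eqn:rank-one} and the inductive hypothesis.
Otherwise, apply Lemma~\ref{lem:approx} to the submodules $P_h:=J^p(\mcB\setminus h)/J^p(\mcB)$, which are annihilated by $h$ and satisfy $\reg(P/P_h)\leq r-2$ by induction.

By the K\"unneth formula, the top degree of local cohomology is additive in products, and it is zero for both modules in \eqref{eqn:rank-one}.
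It is therefore zero for independent sets, and for a dependent set we may assume that the forms span, with $n\geq2$.
In that case $\Lambda/J$ embeds in $\bigoplus_h\Lambda/h\Lambda$, so $H^0_\mfm(J)=H^1_\mfm(J)=0$.
Together with $\reg J\leq|\mcB|$, this bounds the top degree by $|\mcB|-2$.
The same argument applies to each localisation, and the empty set is one of these.
\end{proof}

\subsection{Weight Spaces on the Charts}

For $x,y\in\RR^n$, let $\mcB_{x,y}$ consist of one linear form for each distinct hyperplane of $\mcA$ containing both points.
Put $\mcB_y:=\mcB_{y,y}$ and $N_y:=|\mcB_y|$.
Note that $\mcB_{x,y}$ is a localisation of both $\mcB_x$ and $\mcB_y$.
Given a weight $x$, we shall always write
\[
	y':=y+\varepsilon(x-y)
\]
for a sufficiently small $\varepsilon>0$, and we set $\mcS_x(y):=\mcS_\Delta(x)$ for any region $\Delta\ni y'$.
This number satisfies
\begin{equation}\label{eqn:extrapolation}
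	\mcS(y')=\mcS(y)+\varepsilon\big(\mcS_x(y)-\mcS(y)\big),\qquad \mcS_x(y)\leq\mcS(x)=\mcS_x(x).
\end{equation}
The first identity shows that it is independent of $\Delta$, and the inequality is convexity.

\begin{proposition}\label{prop:local}
For $x\in\ZZ^n$ and $y\in\RR^n$, the restriction $\mcF^\bullet(U_y)_x\to\mcF^\bullet(U_{y'})_x$ is an isomorphism.
In the coordinates of any region $\Delta\ni y'$, both modules are equal to $\epsilon_\Delta^xJ(\mcB_{x,y})$, where $\epsilon_\Delta^x$ has degree $\mcS_x(y)$.
\end{proposition}

\begin{proof}
Put $G_\Delta:=\mcF^\bullet(U_\Delta)_x=\epsilon_\Delta^x\Lambda$, a free $B$-module of rational forms with values in $\mcL$.
By Lemma~\ref{lem:codim}, $\mcF^\bullet(U_y)_x=\bigcap_{\Delta\ni y}G_\Delta$.
The operators $\partial_h$ do not depend on the chart, and they preserve every $G_\Delta$.

Let $\sigma_i$ be the sign of $\ell_i$ on the interior of $\Delta$.
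Passing to another region $\Delta'$ replaces $e_i$ by $h_i^{-\sigma_i}e_i$ for each index $i$ whose hyperplane separates the two regions.
Each such index subtracts $\sigma_ih_i(\xi)\,\dd h_i/h_i$ from $\theta_\xi$.
Therefore
\begin{equation}\label{eqn:transition}
	G_{\Delta'}=\prod_{i\text{ separating}}h_i^{-\sigma_i\ell_i(x)}\big(1-\sigma_ih_i^{-1}\partial_{h_i}\big)\;G_\Delta.
\end{equation}
If $\sigma_i\ell_i(x)\geq1$, then the inverse $h_i^{\sigma_i\ell_i(x)}(1+\sigma_ih_i^{-1}\partial_{h_i})$ of the $i$-th factor has no pole.
Hence $G_\Delta\subseteq G_{\Delta'}$ whenever $x$ lies strictly on the side of $\Delta$ of every separating hyperplane.

Given $\Delta'\ni y$, choose an interior point $y''$ of $\Delta'$, and let $\Delta$ be the region reached from $y'$ by a much smaller step in the direction $y''-y$.
The signs on $\Delta$ and $\Delta'$ can differ only where $\ell_i(y)=0\neq\ell_i(x)$, and there $\sigma_i$ is the sign of $\ell_i(x)$.
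So $\Delta\ni y'$ and $G_\Delta\subseteq G_{\Delta'}$, which proves the first assertion.

The hyperplanes through $y'$ are those containing both $x$ and $y$.
For $\Delta,\Delta'\ni y'$, we therefore have $\epsilon_\Delta^x=\epsilon_{\Delta'}^x$, and \eqref{eqn:transition} has one factor $1-\kappa h^{-1}\partial_h$ for each distinct separating hyperplane, where $\kappa\geq1$ is its multiplicity and $h=\sigma_ih_i$.
Membership of a free module can be tested at the height-one primes of $B$, and this factor is an automorphism of the localisation of $G_\Delta$ at each of them except $(h)$.
At $(h)$, an element $\alpha\in G_\Delta$ lies in $(1-\kappa h^{-1}\partial_h)G_\Delta$ if and only if $\partial_h\alpha\in hG_\Delta$.
Every $h\in\mcB_{x,y}$ occurs for some $\Delta'$, and the second assertion follows.
\end{proof}

\subsection{Descent to the Cut}

Let $\mcF^p[\zeta]$ be the pullback of $\mcF^p$ to $M\times\CC$, and let $E$ be the vector field of the cutting action.
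Define the reflexive sheaves
\[
	\mcK^p:=\mcF^p[\zeta]\oplus\dd\zeta\wedge\mcF^{p-1}[\zeta],\qquad
	\mcZ^p:=\ker(\iota_E:\mcK^p\to\mcK^{p-1}).
\]
A subscript $x,d$ denotes the component of weight $x$ and degree $d$.

\begin{lemma}\label{lem:punctured}
Put $k:=d-\mcS_x(y)$ and $J:=J(\mcB_{x,y})$.
For $b\geq1$,
\begin{equation}\label{eqn:punctured}
	H^b(U_y^*;\mcK^p)_{x,d}\cong\bigoplus_{j>k}H^b_\mfm(J^p)_j\ \oplus\ \bigoplus_{j\geq k}H^b_\mfm(J^{p-1})_j.
\end{equation}
If $k\neq0$, then for every $b\geq0$ there is an exact sequence
\begin{equation}\label{eqn:cartan}
	0\to H^b(U_y^*;\mcZ^p)_{x,d}\to H^b(U_y^*;\mcK^p)_{x,d}\xrightarrow{\ \iota_E\ }H^b(U_y^*;\mcZ^{p-1})_{x,d}\to0.
\end{equation}
In particular, if $k>a(\mcB_{x,y})$, then $\mcF^p[\zeta]$, $\mcK^p$, and $\mcZ^p$ have no higher cohomology on $U_y^*$ in weight $x$ and degree $d$.
\end{lemma}

\begin{proof}
Cover $U_y^*$ by the affine sets on which one of the $n+1$ coordinates of $V\times\CC$ is non-zero.
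By Proposition~\ref{prop:local}, the \v Cech complex of $\mcK^\bullet$ in weight $x$ and degree $d$ is that of $J[\zeta,\dd\zeta]$ in degree $k$.
With $\mfn:=(\mfm,\zeta)$, we have $H^{b+1}_\mfn(J[\zeta])=H^b_\mfm(J)\otimes\zeta^{-1}\CC[\zeta^{-1}]$, which gives \eqref{eqn:punctured}.
The module $J$ consists of the invariant forms that are regular on every $U_\Delta$ with $\Delta\ni y'$, so the exterior derivative acts on this \v Cech complex.
Cartan's formula $\dd\iota_E+\iota_E\dd=k$ shows that $\dd/k$ splits $\iota_E$ onto its kernel, which gives \eqref{eqn:cartan}.
\end{proof}

\begin{lemma}\label{lem:descent}
At every level, $(\pi_*\mcZ^p)_d=\Omega_Y^p(\mcL_d)$.
At a regular level, $(\pi_*\mcF^p[\zeta])_d\cong\Omega_Y^p(\log D)(\mcL_d)$.
\end{lemma}

\begin{proof}
Over $Y^\circ$, the first identity is descent through a principal bundle, and the second is given by $\alpha\mapsto\alpha-\dd\log\zeta\wedge\iota_E\alpha$.
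It remains to show that sections of degree $d$ extend from $W^\circ$ over each chart $\{p_{x,m}g\neq0\}$.
If every region through $y=x/m$ is inner, then this follows from Lemma~\ref{lem:codim}.
That is the case for $y\in C^\circ$.
At a regular level it is also the case for $y\in\partial C$, since the minimum of $\mcS$ on a region is attained at a vertex.

Now let $y\in\partial C$ be arbitrary, and let $\alpha$ be a section of $\mcZ^p$ on $W^\circ\cap(U_y\times\CC)$ of degree $d$ and of some weight, again denoted by $x$.
It is regular on $U_\Delta\times\CC$ for each inner $\Delta\ni y$.
By Proposition~\ref{prop:local}, it suffices to show that it is regular on $U_{y'}\times\CC$.

If $\mcS(y')<d$, then all regions through $y'$ are inner, and we are done.
Suppose that $\mcS(y')>d$.
Each facet of $C$ through $y$ is defined by $\mcS_\Delta\leq d$ for some inner $\Delta\ni y$, and $y'$ violates one of these inequalities.
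For that region $\mcS_\Delta(x)>d$, which forces $\alpha=0$.

Finally, suppose that $\mcS(y')=d$.
For each inner $\Delta\ni y'$, the generator $\epsilon_\Delta^x$ has degree $d$, so $\alpha=\epsilon_\Delta^xc$ with $c\in\bigwedge^pV$.
Reducing \eqref{eqn:transition} modulo the forms $\dd h$ shows that $c$ is independent of $\Delta$, and $\iota_E\alpha=0$ says that $\iota_{u_\Delta}c=0$ for all these regions.
We claim that these $u_\Delta$ span a space containing $\mcB_{x,y}$.
This gives $c\in J(\mcB_{x,y})$, as required.

To prove the claim, let $\xi\in\RR^n$ be annihilated by these $u_\Delta$.
The function $\widetilde\mcS:=\max_{\Delta\ni y'}\mcS_\Delta$ is the sum of an affine function and the functions $\max\{0,-\ell_i\}$ with $y'\in H_i$.
Take a general line in the direction $\xi$ that meets $\{\widetilde\mcS<d\}$.
On this line, $\widetilde\mcS$ is locally constant wherever it is less than $d$, so it is constant.
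Each convex summand is then affine on the line, and hence $h_i(\xi)=0$ whenever $y'\in H_i$.
\end{proof}

\section{Cohomology from the Moment Polyptych}
\label{sec:cohomology}

The polyptych serves as a nerve for the cover \eqref{eqn:cover}.
We first record two topological lemmas, and then combine them with the local calculations.

\subsection{Constructible Sheaves on the Polyptych}

\begin{lemma}\label{lem:nerve}
Let $X$ be a variety with a torus action, and let $(X_y)_{y\in C}$ be invariant open subsets that depend only on the cell containing $y$.
Suppose that, for each point of $X$, the set of $y$ for which it lies in $X_y$ is non-empty, closed, and convex.
For any equivariant coherent sheaf $\mcQ$, or bounded complex of such sheaves, there is an equivariant spectral sequence
\[
	E_2^{a,b}=H^a(C;\mcG^b)\ \Longrightarrow\ H^{a+b}(X;\mcQ),
\]
where $\mcG^b$ is the sheaf on $C$, constant on each cell, with stalks $H^b(X_y;\mcQ)$.
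\end{lemma}

\begin{proof}
Let $j_\sigma:X_\sigma\to X$ be the inclusion attached to a cell $\sigma$.
The sheaves $\bigoplus_{\dim\sigma=a}j_{\sigma!}\ZZ$, with the cellular boundary maps, resolve the constant sheaf $\ZZ$, because each stalk is the cellular chain complex of a convex polytope.
Apply $R\Hom(-,\mcQ)$ and filter by $a$.
The rows of the first page are the cellular cochain complexes of the $\mcG^b$.
\end{proof}

The cover \eqref{eqn:cover} satisfies the hypothesis.
For a point $([z,w],\zeta)$ outside $X_0$, the set in question is $P[z,w]\cap C$.
For a point of $X_0$, it is $P[z,w]\cap\{\mcS=d\}$.
This is also convex: all $z_iw_i$ vanish, so no $\ell_i$ changes sign on $P[z,w]$, and $\mcS$ is affine there.

Fix a weight $x$.
A sheaf $\mcG$ on $\RR^n$ is \textbf{radial} if it is constant on each face and the generisation map $\mcG_y\to\mcG_{y'}$ is an isomorphism for every $y$.
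We order each open ray from $x$ by distance from $x$.

\begin{lemma}\label{lem:rays}
Let $\mcG$ be radial, and let $O\subset\RR^n\setminus\{x\}$ be bounded and locally closed.
Suppose that each non-empty intersection of $O$ with a ray from $x$ is an interval $(y_0,y_1]$, an interval $[y_0,y_1]$ with $\mcG_{y_0}=0$, or an interval $(y_0,y_1)$ with $\mcG_{y_1}=0$.
Then $H^*_c(O;\mcG)=0$.
\end{lemma}

\begin{proof}
An interval $(y_0,y_1]$ is a finite disjoint union of intervals of the same type on which $\mcG$ is constant, and a constant sheaf on a half-open interval has no compactly supported cohomology.
The other two types differ from this one by a point with zero stalk.
By base change \cite[Proposition~2.6.7]{KS90}, the derived direct image with compact supports of $\mcG|_O$ under radial projection to the sphere is therefore zero.
\end{proof}

\subsection{Higher-Cohomology Vanishing}

We begin with the non-compact variety, where no condition on the arrangement is needed.

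\begin{theorem}\label{thm:open}
We have $H^q(M;\Omega_M^p(\mcL))=0$ for all $p$ and all $q>0$, and
\[
	H^0(M;\Omega_M^p(\mcL))_x=\mcF^p(U_x)_x\cong J^p(\mcB_x)(-\mcS(x)).
\]
\end{theorem}

\begin{proof}
Choose $d$ so large that $C$ contains $x$ and meets every face.
Lemma~\ref{lem:nerve}, applied to the affine sets $U_y$, identifies $H^*(M;\mcF^p)_x$ with $H^*(C;\mcG)$, where $\mcG_y=\mcF^p(U_y)_x$.
This sheaf is radial by Proposition~\ref{prop:local}.
Lemma~\ref{lem:rays} applies to $C\setminus\{x\}$, so $H^*(C;\mcG)=\mcG_x$.
\end{proof}

Let $\mcQ$ be one of $\mcF^p[\zeta]$, $\mcK^p$, and $\mcZ^p$.
Define sheaves on $\RR^n$ by $\mcG^b_y:=H^b(U_y^*;\mcQ)_{x,d}$.
These groups depend functorially on the $B[\zeta]$-module $\mcQ(U_y\times\CC)_x$, so the sheaves $\mcG^b$ are radial.
Since $X_0$ has codimension at least two, $\mcG_y^0=\mcQ(U_y\times\CC)_{x,d}$.
Since $W_y$ is affine for $y\in\partial C$, Lemma~\ref{lem:nerve} gives a spectral sequence converging to $H^*(W;\mcQ)_{x,d}$ with
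\begin{equation}\label{eqn:spectral}
	E_2^{a,0}=H^a(C;\mcG^0),\qquad E_2^{a,b}=H^a_c(C^\circ;\mcG^b)\quad(b\geq1).
\end{equation}

\begin{proposition}\label{prop:rows}
In \eqref{eqn:spectral}, the following hold.
\begin{enumerate}[(i)]
	\item $E_2^{a,0}=0$ for $a>0$, and $H^0(W;\mcQ)_{x,d}=\mcQ(U_x\times\CC)_{x,d}=H^0(M\times\CC;\mcQ)_{x,d}$.
	\item If no vertex $v$ satisfies $0<d-\mcS(v)\leq a(\mcB_{x,v})$, then $E_2^{a,b}=0$ for all $b\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $x\in C$, apply Lemma~\ref{lem:rays} to $C\setminus\{x\}$.
If $x\notin C$, then a ray that meets $C$ does so in an interval $[y_0,y_1]$ with $\mcS(y_0)=d<\mcS(y_0')$.
By \eqref{eqn:extrapolation}, $\mcS_x(y_0)>d$, so $\mcG^0_{y_0}=0$.
Lemma~\ref{lem:rays} now gives $H^*(C;\mcG^0)=0$, and $\mcG^0_x=0$ because $\mcS(x)>d$.
The last equality in (i) follows from Theorem~\ref{thm:open}.

(ii) Put $a_x(y):=a(\mcB_{x,y})\geq0$.
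This function is constant on each face and on each open ray from $x$.
It is upper semicontinuous, because a small displacement of $y$ replaces $\mcB_{x,y}$ by a localisation.
Hence
\[
	O:=\{y\in\RR^n\mid\mcS(y)+a_x(y)<d\}
\]
is an open subset of $C^\circ$, and by hypothesis it contains every vertex in $C^\circ$.
A face $\sigma$ that meets $C^\circ$ has such a vertex in its closure, so it meets $O$.
Then $\sigma\cap O\subseteq\sigma\cap C^\circ$ is an inclusion of non-empty open convex subsets of $\sigma$, and it induces an isomorphism on compactly supported cohomology.
Filtering by the dimension of the faces gives $H^*_c(O;\mcG^b)\cong H^*_c(C^\circ;\mcG^b)$.

A ray from $x$ that meets $O$ does so in an open interval $(y_0,y_1)$, by convexity of $\mcS$.
At the far end, $\mcS(y_1')<\mcS(y_1)=d-a_x(y_1)$.
By \eqref{eqn:extrapolation}, $d-\mcS_x(y_1)>a_x(y_1)$, and so $\mcG^b_{y_1}=0$ for $b\geq1$ by Lemma~\ref{lem:punctured}.
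The same lemma gives $\mcG^b_x=0$ if $x\in O$.
Lemma~\ref{lem:rays}, applied to $O\setminus\{x\}$, now shows that $H^*_c(O;\mcG^b)=0$.
\end{proof}

As in \cite{Bro26a}, let $F_d$ denote the sum of the components of degree at most $d$.

\begin{theorem}\label{thm:vanishing}
Let $\mcA$ be arbitrary, and let $d$ be a level.
\begin{enumerate}[(i)]
	\item If $d$ is regular, then restriction and descent give $T$-equivariant isomorphisms
	\[
		F_dH^0(M;\Omega_M^p(\mcL))\overset{\sim}{\longrightarrow}H^0(Y;\Omega_Y^p(\log D)(\mcL_d)).
	\]
	\item Suppose that no vertex $v$ satisfies $0<d-\mcS(v)\leq a(\mcB_{x,v})$.
	Then the weight $x$ does not occur in $H^q(Y;\Omega_Y^p(\mcL_d))$ for any $p$ and any $q>0$.
	If $d$ is regular, the same holds for $\Omega_Y^p(\log D)(\mcL_d)$.
	\item The hypothesis of (ii) holds for every $x$ unless some vertex with $N_v>n$ satisfies $0<d-\mcS(v)\leq N_v-2$.
	In particular, if $\mcA$ is simple, then every level is a Bott level.
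\end{enumerate}
\end{theorem}

\begin{proof}
As $\pi$ is affine, $H^q(Y;(\pi_*\mcQ)_d)=H^q(W;\mcQ)_d$.
Parts (i) and (ii) therefore follow from Lemma~\ref{lem:descent} and Proposition~\ref{prop:rows}; in (i), a section of degree $j\leq d$ is multiplied by $\zeta^{d-j}$.
Part (iii) follows from $a(\mcB_{x,v})\leq a(\mcB_v)$ and Proposition~\ref{prop:regularity}.
\end{proof}

\section{Combinatorial Quantisation and Bott Vanishing}
\label{sec:quantisation}

We next count the sections, and then pass from the pre-quantum sheaf to an arbitrary ample divisor.

\subsection{Weight Multiplicities}

Let $\mathsf P_x(s,t):=\sum_{p,j}\dim J^p(\mcB_x)_j\,s^pt^j$.
If $\mcB_x$ consists of $f$ independent forms, as it does when $\mcA$ is simple, then \eqref{eqn:rank-one} gives
\[
	\mathsf P_x(s,t)=\frac{(1+2st+s^2t)^f\,\big((1+s)(1+st)\big)^{n-f}}{(1-t)^n}.
\]

\begin{theorem}\label{thm:multiplicity}
Let $\mcA$ and $d$ be arbitrary, let $x\in\ZZ^n$, and put $k:=d-\mcS(x)$.
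Then
\[
	\sum_p\dim H^0(Y;\Omega_Y^p(\mcL_d))_x\,s^p=
	\begin{cases}
		\displaystyle[t^k]\,\frac{(1+st)\,\mathsf P_x(s,t)}{(1+s)(1-t)},&k>0,\\[3mm]
		(1+s)^{e(x)},&k=0,\\
		0,&k<0,
	\end{cases}
\]
where $e(x)$ is the dimension of the open cell of the polyptych containing $x$.
At a regular level, the corresponding sum for $\Omega_Y^p(\log D)(\mcL_d)$ is $[t^k]\,\mathsf P_x(s,t)/(1-t)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent} and Proposition~\ref{prop:rows}(i), the weight space is the kernel of $\iota_E$ on the degree-$k$ part of $J(\mcB_x)[\zeta,\dd\zeta]$.
This module has Hilbert series $(1+st)\mathsf P_x/(1-t)$, and it vanishes in negative degrees.
For $k>0$, the sequence \eqref{eqn:cartan} with $b=0$ shows that passing to the kernel divides the coefficient of $t^k$ by $1+s$.
For $k=0$, the kernel consists of the $c\in\bigwedge^\bullet V$ annihilated by $\iota_h$ for all $h\in\mcB_x$, and by $\iota_{u_\Delta}$ for a region $\Delta\ni x$.
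This is the exterior algebra of the complexified tangent space of the cell.
The logarithmic formula follows from Theorems~\ref{thm:open} and~\ref{thm:vanishing}(i).
\end{proof}

\subsection{Arbitrary Ample Divisors}

For a Weil divisor $G$, write $\Omega_Y^p(G)$ for the reflexive extension of $\Omega^p\otimes\mcO(G)$ from the smooth locus.

\begin{theorem}[Bott Vanishing]\label{thm:bott}
Let $\mcA$ be simple, and let $Y$ be the cut at any level.
For every ample $\QQ$-Cartier Weil divisor $G$ on $Y$, we have $H^q(Y;\Omega_Y^p(G))=0$ for all $p\geq0$ and $q>0$.
\end{theorem}

\begin{proof}
We show that $(Y,\mcO(G))$ is the polarised cut for new data $(\lambda',d')$ with the same normals, and that Theorem~\ref{thm:vanishing} applies to these data.
Primes will mark the objects defined by $(\lambda',d')$.

\emph{Step 1: the class of $G$.}
A class of parallel hyperplanes, with linear form $h$, divides $\RR^n$ into slabs.
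The intersection of two charts $U_{\Delta_1}$ and $U_{\Delta_2}$ is the locus in either chart where the forms of the separating hyperplanes are non-zero.
Hence the divisors $\{h=0\}$ in the inner charts glue to one prime divisor of $Y$ for each slab that meets $C^\circ$.
As an inner chart $T\times V$ has trivial class group, these divisors and $D$ generate the class group of $Y$.
The divisor of $z_i$ is the sum of the slab divisors on the negative side of $H_i$, and that of $w_i$ is the sum on the positive side.
Because the hyperplanes are distinct, the divisors of the $z_i$, the $w_i$, and $\zeta$ also generate.
Thus there is a pair $(\lambda',d')\in\ZZ^N\times\ZZ$ such that
\begin{equation}\label{eqn:sections-G}
	H^0(Y;\mcO(mG))_x=\bigcap_{\Delta\text{ inner}}\Big(B[\zeta]\prod\nolimits_ie_i^{a_i}\Big)_{md'},\qquad a_i:=\langle x,u_i\rangle+m\lambda_i',
\end{equation}
where the $e_i$ are the coordinates of $\Delta$.

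\emph{Step 2: the order of parallel hyperplanes.}
Let $I$ index the hyperplanes that meet $C^\circ$, and let $H_i,H_j$ be neighbouring parallel hyperplanes with $i,j\in I$.
Suppose that $u_i=u_j$ and $\lambda_i>\lambda_j$; other coorientations only exchange the roles of $z$ and $w$.
At a general point of the divisor of the slab between them, $w_i=z_j=0$.
Let $(z_i,w_j)$ vary in $\CC^2\setminus0$, keeping the other coordinates fixed.
Scaling this pair is the action of a subgroup of $K$, so we obtain a map $\PP^1\to M$.
The polyhedra of its points are $H_i$, $H_j$, and the closed slab, so it is non-constant and its image lies in $Y\setminus D$.
The degree of $G$ on this $\PP^1$ is $a_i-a_j=\lambda'_i-\lambda'_j$ (with $m=1$), which must be positive.
Therefore the parallel hyperplanes indexed by $I$ occur in the same order in $\mcA'$ as in $\mcA$.

\emph{Step 3: the section ring.}
For $i\notin I$, the coordinate $e_i$ is the same for all inner regions.
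Put
\[
	\widetilde p_{x,m}:=\prod_{i\in I}z_i^{a_i^+}w_i^{a_i^-}\prod_{i\notin I}e_i^{a_i}.
\]
Its ratio to the generator in \eqref{eqn:sections-G} for $\Delta$ is the product of the $h_i^{|a_i|}$ over those $i\in I$ for which $a_i$ and $\ell_i|_\Delta$ have opposite signs.
By Step~2, for each parallel class there is an inner region for which no index of that class occurs.
Hence \eqref{eqn:sections-G} equals $(B[\zeta]\widetilde p_{x,m})_{md'}$.

Write $\deg\widetilde p_{x,m}=m\widetilde\mcS(x/m)$.
The rational polyhedron $\widetilde C:=\{\widetilde\mcS\leq d'\}$ is bounded, since the spaces of sections are finite-dimensional.
For $i\notin I$, multiplication by a power of $e_i$ changes $\lambda'_i$ by any prescribed integer, and changes $d'$ accordingly, without changing $\mcO(G)$ or $\widetilde C$.
We may thus assume that $\ell'_i$ has the same sign on $\widetilde C$ as $\ell_i$ has on $C^\circ$.
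Then $\mcS'\geq\widetilde\mcS$ everywhere, and $p'_{x,m}=\widetilde p_{x,m}$ for $x/m\in\widetilde C$.
So the section ring of $G$ is the ring of the cut $Y'$, and $d'>\min\mcS'$ because $\dim Y=2n>n$.
This gives an isomorphism $(Y,\mcO(G),D)\cong(Y',\mcL'_{d'},D')$.

\emph{Step 4: the vertices of $\mcA'$.}
Let $v$ be a vertex of $\mcA'$ with $\mcS'(v)<d'$.
Then $U'_v\subseteq Y'\setminus D'\cong Y\setminus D$ has finite quotient singularities, so it is $\QQ$-factorial.
Its coordinate ring has a positive grading, in which $z_i$ and $w_i$ count one when $v\in H_i'$, the coordinates inverted on $U'_v$ count zero, and the linear forms count two.
Hence its Picard group is trivial and its class group is torsion.
For a region $\Delta\ni v$, the complement of $U'_\Delta$ in $U'_v$ contains a different prime divisor for each of the $N'_v$ distinct hyperplanes through $v$.
The units of $U'_\Delta$ modulo constants have rank $n$, so the class group has rank at least $N'_v-n$.
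Therefore $N'_v=n$, and $d'$ is a Bott level of $\mcA'$ by Theorem~\ref{thm:vanishing}(iii).
\end{proof}

\begin{example}[$T^*\PP^n$]
Take $\ell_i=y_i$ for $i\leq n$ and $\ell_{n+1}=m-\sum_iy_i$ with $m>0$.
Every cut is the bundle of lines $Y=\PP(\Omega^1_{\PP^n}\oplus\mcO)$, which therefore satisfies Bott vanishing.
For $n\geq2$, it is not toric.
Indeed, a torus of dimension $2n$ would preserve the fibration, a subtorus of dimension $n$ would act trivially on $\PP^n$, and its weight spaces would split $\Omega^1_{\PP^n}\oplus\mcO$ into line bundles.

Let $n=2$ and $m=d=1$.
In Theorem~\ref{thm:multiplicity}, the three vertices of the base triangle contribute $3+2s$ each, the six vertices of the hexagon $C$ contribute $1$ each, and the other three lattice points of $\partial C$ contribute $1+s$ each.
The total is $18+9s$.
As a check, Bott's formula on the fibres gives
\[
	H^*(Y;\Omega^p_Y(\mcL_1))=H^*\big(\PP^2;\Omega^p\otimes(T_{\PP^2}\oplus\mcO)(1)\big),
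\]
and the Euler sequence shows that these groups are concentrated in degree zero, with dimensions $18$, $9$, and $0$ for $p=0,1,2$.
\end{example}

\section{Non-Simple Arrangements}
\label{sec:failure}

We now show that the exceptional levels in Theorem~\ref{thm:vanishing} do occur, and that they are not determined by the matroid.

\subsection{Failure of Vanishing above a Vertex}

\begin{theorem}\label{thm:failure}
Let $v\in\ZZ^n$ be a vertex with $k:=d-\mcS(v)>0$.
The weight $v$ occurs in $H^q(Y;\Omega_Y^p(\mcL_d))$ for some $p$ and some $q>0$ in each of the following cases:
\begin{enumerate}[(i)]
	\item $k\leq N_v-n$;
	\item $a(\mcB')<k\leq a(\mcB_v)$ for every proper localisation $\mcB'$ of $\mcB_v$;
	\item $N_v>n$, any $n$ members of $\mcB_v$ are independent, and $k\leq N_v-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in weight $x=v$ and degree $d$, and put $J:=J(\mcB_v)$.
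By \eqref{eqn:extrapolation}, $d-\mcS_v(y)\geq k>0$ for every $y$.

(i) Suppose, to the contrary, that no $\mcZ^p$ has higher cohomology on $W$ in this weight and degree.
Let $\mcH$ be the cokernel of $\iota_E:\mcK^p\to\mcZ^{p-1}$.
It is supported on $X_0$, since the logarithmic differential of a non-vanishing coordinate of $V\times\CC$ provides a contracting homotopy.
It has no sections of weight $v$ and degree $d$ on $U_y\times\CC$, by \eqref{eqn:cartan}.
Lemma~\ref{lem:nerve} gives $H^*(W;\mcH)_{v,d}=0$, and consequently $H^q(W;\mcK^p)_{v,d}=0$ for all $p$ and all $q>0$.

Choose $u\in V^*$ that vanishes on no non-zero lattice vector, and regard $\mcK^\bullet$ and $J^\bullet$ as complexes with differential $\iota_u$, placing $p$-forms in cohomological degree $-p$.
If $y$ is not a vertex of $\mcA$, choose a non-zero lattice vector $\xi$ parallel to its face.
Then $t^\xi_\Delta$ is a unit on $U_y$ for $\Delta\ni y$, and multiplication by $\theta_\xi/u(\xi)$ contracts $\mcK^\bullet$ on $U_y\times\CC$.
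The sheaves in Lemma~\ref{lem:nerve} for this complex thus have finite support, so the restriction of hypercohomology $\HH^*(W;\mcK^\bullet)\to\HH^*(U_v^*;\mcK^\bullet)$ is surjective.

By the first paragraph and Proposition~\ref{prop:rows}(i), its source in weight $v$ and degree $d$ is the cohomology of $J[\zeta,\dd\zeta]_k$.
The long exact sequence of local cohomology then shows that
\[
	\HH^*_\mfn(J[\zeta,\dd\zeta])_k\longrightarrow H^*(J[\zeta,\dd\zeta])_k
\]
is injective.
This map preserves the exponent of $\zeta$, which is negative on the left and non-negative on the right.
So the left-hand side vanishes and, as in \eqref{eqn:punctured}, $\HH^*_\mfm(J^\bullet)_j=0$ for every $j\geq k$.

Now take $j=N_v-n$ and consider the direct summand $J^{\bullet,0}$ of the complex $J^\bullet$.
Its hypercohomology is computed by a spectral sequence with $E_1^{-i,q}=H^q_\mfm(J^{i,0})_j$.
By Proposition~\ref{prop:regularity}, this vanishes for $q>i$, that is, in positive total degree.
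By \eqref{eqn:summands}, $E_1^{-n,n}\cong\CC$.
This term has total degree zero and lies in the first column, so it survives.
As $j\geq k$, we have a contradiction.

(ii) For $y\neq v$, the set $\mcB_{v,y}$ is a proper localisation of $\mcB_v$.
By Lemma~\ref{lem:punctured}, the sheaves $\mcG^b$ with $b\geq1$ are therefore supported at $v$.
Then \eqref{eqn:spectral} and Proposition~\ref{prop:rows}(i) give $H^q(W;\mcZ^p)_{v,d}\cong H^q(U_v^*;\mcZ^p)_{v,d}$.
The value $a(\mcB_v)\geq k$ is attained by $J$ itself, and $H^0_\mfm(J)=0$.
By \eqref{eqn:punctured} and \eqref{eqn:cartan}, one of these groups with $q>0$ is non-zero.

(iii) Here $n\geq2$, and the case $n=2$ is covered by (i), so let $n\geq3$ and write $r:=N_v$.
All proper localisations are independent.
By (ii) and \eqref{eqn:summands}, it suffices to prove that $H^2_\mfm(\Der(\mcB_v))_{r-n-1}\neq0$.
Embed $V$ in $\CC^r$ by the forms of $\mcB_v$.
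The maps $\vartheta\mapsto(\vartheta(h)/h)_h$ and $(f_h)_h\mapsto(hf_h)_h$ give an exact sequence
\[
	0\to\Der(\mcB_v)\to B(-1)^r\to B\otimes(\CC^r/V)\to Q\to0.
\]
The module $Q$ has finite length, because the forms vanishing at a non-zero point are independent.
Hence $H^2_\mfm(\Der(\mcB_v))\cong Q$.
The vector $(1,\ldots,1)$ comes from the Euler field, so the image of the middle map has $r-1$ generators of degree one.
Therefore
\[
	\dim Q_{r-n-1}\geq(r-n)\binom{r-2}{n-1}-(r-1)\binom{r-3}{n-1}=\binom{r-3}{n-2}>0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:criteria}
\leavevmode
\begin{enumerate}[(i)]
	\item Suppose that all vertices are lattice points.
	Then every level is a Bott level if and only if the distinct hyperplanes of $\mcA$ form a simple arrangement.
	\item Suppose that $\mcB_y$ is independent whenever $y$ is not a vertex, which is automatic for $n\leq2$.
	Then $d$ is a Bott level if and only if no lattice vertex with $N_v>n$ satisfies $0<d-\mcS(v)\leq N_v-2$.
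\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use Theorem~\ref{thm:vanishing}(iii) in one direction, and Theorem~\ref{thm:failure}(i) with $d=\mcS(v)+1$ in the other.
In (ii), any $n$ members of each $\mcB_v$ are independent, and $a(\mcB_{x,v})=0$ unless $x=v$.
Apply Theorems~\ref{thm:vanishing}(ii) and~\ref{thm:failure}(iii).
\end{proof}

\subsection{Ziegler's Arrangements}

Let $n=3$.
The six sides and three long diagonals of a hexagon in $\PP^2$ generally form an arrangement with six triple points and eighteen double points.
Ziegler \cite{Zie89} discovered that the module $\Der_0$ of derivations annihilating the defining polynomial is not determined by this incidence structure.
We use the following pair of this type from \cite[\S4]{DSt23}:
\[
	\begin{gathered}
	f_1=(X-Y-Z)(2X+Y-2Z)\,g,\qquad f_2=(4X-5Y-5Z)(16X+13Y-20Z)\,g,\\
	g=XY(X-Y+Z)(X+3Y-3Z)(3X+2Y+3Z)(X+5Y+5Z)(7X-4Y-Z),
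	\end{gathered}
\]
where $X,Y,Z$ denote coordinates on $V$ in this display only.
The two arrangements have the same matroid, and the least degree of a non-zero element of $\Der_0$ is $5$ for $f_1$ and $6$ for $f_2$.
In each case the nine normals satisfy a linear relation with no zero coefficient, so their signs can be chosen to make them positively span.
Let $\mcA_1$ and $\mcA_2$ be the resulting arrangements with $\lambda=0$.
Each has a single vertex, the origin, of slack zero.

\begin{theorem}\label{thm:ziegler}
The Bott levels of $\mcA_1$ are the integers $d\geq8$, and the Bott levels of $\mcA_2$ are the integers $d\geq7$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:vanishing}(iii) and~\ref{thm:failure}(i) settle every level except $d=7$.
Proper localisations have at most three members, so they have $a\leq1$.
Moreover, $H^3_\mfm(J)_7=0$ by Proposition~\ref{prop:regularity}.
By Theorems~\ref{thm:vanishing}(ii) and~\ref{thm:failure}(ii), $7$ is thus a Bott level if and only if $H^2_\mfm(J)_7=0$.

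The Jacobian scheme of either curve has length $18+6\cdot4=42$.
The sheaf on $\PP^2$ associated with $\Der_0(5)$ is the kernel of the gradient map $\mcO(5)^3\to\mcO(13)$, so its Euler characteristic is $63-105+42=0$.
Its second cohomology is a summand of $H^3_\mfm(J)_7=0$, by \eqref{eqn:summands}.
Since $\Der=B(-1)\oplus\Der_0$, we obtain $\dim H^2_\mfm(\Der)_5=\dim(\Der_0)_5$.
This is non-zero for $\mcA_1$, which proves the first assertion, and it is zero for $\mcA_2$.

It remains to treat the other summands of $J$ for $\mcA_2$.
Identify $\bigwedge^{3-c}V$ with $\bigwedge^cV^*$.
Then $J^{3-c,b}=I^{c,b}(-b)$, where $I^{c,b}$ is the module of tensors in $B\otimes\bigwedge^cV^*\otimes\bigwedge^bV^*$ whose pullbacks to all the hyperplanes vanish, graded by the degree of their coefficients.
Clearly $I^{c,b}\cong I^{b,c}$, and this module is free if $c=3$, if $b=3$, or if $b=c=0$.
The modules $I^{0,b}(-b)$ form a complex under contraction with the Euler field of $V$, which is split exact by multiplication by $\dd h/h$ for any form $h$ of the arrangement.
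Hence $I^{0,1}(-1)$ and $I^{0,2}(-2)\cong\Der(-2)$ have the same $H^2_\mfm$, which vanishes in degrees at least $7$.
This also disposes of $I^{1,0}$ and $I^{2,0}$.

For a subarrangement $\mcB$, let $\mcJ(\mcB)$ be the sheaf on $\PP^2$ associated with
\[
	\bigoplus\nolimits_{b,c\in\{1,2\}}I^{c,b}(\mcB)(|\mcB|-2-b).
\]
We must show that $H^1(\mcJ(\mcB))=0$ for the whole arrangement.
First let $\mcB_0$ consist of four lines in general position, with forms $h_1,\ldots,h_4$.
For $(c,b)=(1,2)$, the restriction map on constant tensors is $\Hom(V,V)\to\bigoplus_H\Hom(H,V/H)$, which is surjective because such quadruples form an open $\mathrm{GL}(V)$-orbit.
For $(2,2)$, it is surjective because the $h_i^2$ are independent.
In both cases it follows that $I^{c,b}$ is free.
The symmetric part of $I^{1,1}$ is free on the six tensors $h_ih_j\,\dd h_k\,\dd h_l$ with $\{i,j,k,l\}=\{1,2,3,4\}$: the products $\dd h_k\,\dd h_l$ form a basis of $\Sym^2V^*$, and on each hyperplane three of them vanish while the other three remain independent.
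The alternating part is $\Der(\mcB_0)$, and $H^2_\mfm(\Der(\mcB_0))_1=0$ by Proposition~\ref{prop:regularity}.
Thus $H^1(\mcJ(\mcB_0))=0$.

For $h\in\mcB$, multiplication by $h$ gives an exact sequence
\[
	0\to\mcJ(\mcB\setminus h)\to\mcJ(\mcB)\to\mcR(\mcB,h)\to0,
\]
where $\mcR(\mcB,h)$ is supported on the line $\{h=0\}$.
Suppose that $h\in\mcB_0\subseteq\mcB$ for some quadruple $\mcB_0$ as above.
Since $a(\mcB_0\setminus h)=0$, we have $H^2(\mcJ(\mcB_0\setminus h))=0$, and so $H^1(\mcR(\mcB_0,h))=0$.
Multiplication by the forms of $\mcB\setminus\mcB_0$ induces a map $\mcR(\mcB_0,h)\to\mcR(\mcB,h)$ whose cokernel has finite support.
Hence $H^1(\mcR(\mcB,h))=0$, and $H^1(\mcJ(\mcB))$ is a quotient of $H^1(\mcJ(\mcB\setminus h))$.

No three sides of the hexagon are concurrent, and each diagonal is in general position with three of the sides.
Starting from four sides, we may therefore add the other two sides and then the three diagonals, and $H^1(\mcJ)$ vanishes at every stage.
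\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For a simple arrangement, the twisted Dolbeault groups of a hypertoric cut behave like those of a toric variety.
They vanish in positive degree for every ample divisor, and the sections are counted by the lattice points of the moment polyptych with the weights of Theorem~\ref{thm:multiplicity}.
Forms of positive degree detect the subdivision of the polyptych, through the exponent $f$ in \eqref{eqn:intro}, whereas the multiplicities for $p=0$ depend only on the slack.

For non-simple arrangements, Theorem~\ref{thm:ziegler} shows that any exact description of the Bott levels must involve more than the matroid, and the integer $a(\mcB_v)$ is a natural candidate.
Suppose that all vertices are lattice points.
Theorem~\ref{thm:vanishing} shows that $d$ is a Bott level if it avoids the intervals $(\mcS(v),\mcS(v)+a(\mcB_v)]$.
We have proved the converse when the non-simple points are isolated, and for the levels covered by Theorem~\ref{thm:failure}, but we do not know whether it holds in general.

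\end{document}
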